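\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ck}{\Bbbk}
\newcommand{\on}{\mathbf 1}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cT}{\mathcal T^{\circ}}
\newcommand{\bT}{\mathbb T}
\newcommand{\bG}{\mathbf G}
\newcommand{\bF}{\mathbf F}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\FP}{FPdim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
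\numberwithin{equation}{section}

\title[Characters of $GL(X)$ in $Ver_{p^n}$]{Characters of irreducible representations of general linear groups in the higher Verlinde categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and let $X$ be a direct sum of simple objects of nonzero dimension in a higher Verlinde category $Ver_{p^n}$. We compute the characters of all irreducible representations of $GL(X)$ in terms of $p$-Kazhdan--Lusztig polynomials.

When the summands of $X$ are distinct, we show that the indecomposable projective $GL(X)$-modules are exactly the images of the indecomposable tilting modules in one cell for an ordinary group $GL_N$. The proof uses translation functors to lift the Frobenius twists of $X$ to the category of tilting modules.
\end{abstract}

\maketitle

\section{Introduction}

A fiber functor identifies a symmetric tensor category with the representations of an affine group scheme in the target \cite{Del90}. In characteristic $p$ the basic targets form a chain
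$$Ver_p\subset Ver_{p^2}\subset Ver_{p^3}\subset\cdots,$$
constructed in \cite{BEO23,Cou21}. Frobenius exact categories of moderate growth fiber over the first term \cite{CEO23}. It was recently proved that every finite symmetric tensor category fibers over some $Ver_{p^n}$ \cite{CF26,OAI26}. The groups $GL(X)$ with $X\in Ver_{p^n}$ therefore occupy the place that $GL(m|n)$ has in characteristic zero, and the first thing one wants to know about them is their irreducible characters.

For $X\in Ver_p$, the study of highest weight modules was begun by Venkatesh \cite{V24} and continued by Kannan \cite{Kan24}. Utiralova \cite{U25} introduced translation functors in this setting and found the decomposition numbers when $X$ is a sum of two nonisomorphic simple objects. Much less has been published for $n\ge2$, where the base category is not semisimple. Hu \cite{Hu24} studied $Ver_4^+$, and Coulembier \cite{Cou24} related polynomial representations to symmetric groups. Newton \cite{New26} constructed categories $Ver_{p^n}(GL_d)$ out of tilting modules for $GL_d$.

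In this paper we solve the character problem, for all $n$ and all odd $p$, for semisimple objects whose simple summands have nonzero dimension. We call such objects \textbf{non-negligible}. To such an $X=X_1\oplus\dots\oplus X_k$ we attach:
\begin{itemize}
\item an integer $N$, and a functor $\Phi$ from summands of mixed tensor powers for $GL_N$ to $\Rep GL(X)$;
\item an explicit variety $\Omega(X)$ of semisimple elements of $GL_N(\C)$, with a base point $t_X$.
\end{itemize}
The character $\ch M$ of a $GL(X)$-module $M$ is a function on $\Omega(X)$. Knowing it is the same as knowing the composition factors of $M$ over $\prod_iGL(X_i)$, and its value at $t_X$ is the Frobenius--Perron dimension of $M$. We write $T(\mu)$ for the indecomposable tilting modules of $GL_N$, and $\langle T\rangle$ for the tensor ideal of tilting modules generated by $T$.

\begin{theorem}\label{main}
Let $X\in Ver_{p^n}$ be non-negligible with $k$ pairwise nonisomorphic simple summands. There is an indecomposable tilting module $T_X$ for $GL_N$ such that the following holds for
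$$\fc=\{\mu\mid T(\mu)\in\langle T_X\rangle,\ \ch T(\mu)(t_X)\ne0\}.$$
\begin{enumerate}
\item The module $\Phi(T_X)$ is simple and projective, and $\Phi$ is full on $\langle T_X\rangle$. The map $\mu\mapsto\Phi(T(\mu))$ is a bijection from $\fc$ to the set of indecomposable projective $GL(X)$-modules.
\item Let $L_\mu$ be the simple quotient of $\Phi(T(\mu))$. For every $\nu\in\fc$ we have, on $\Omega(X)$,
\begin{equation}\label{formula}
\ch T(\nu)\cdot\ch T_X=\sum_{\mu\in\fc}\,[T(\mu)\otimes T(\nu)^*:T_X]\,\ch L_\mu .
\end{equation}
\item A group $\Gamma\simeq\Z^k$ of invertible modules acts freely on $\fc$ with finitely many orbits. Over $\C[\Gamma]$, the equations \eqref{formula} form a square system with nonzero determinant, so they determine every $\ch L_\mu$.
\end{enumerate}
\end{theorem}

The module $T_X$, the set $\fc$ and the coefficients in \eqref{formula} are all read off from tilting characters of $GL_N$. By the theorem of Riche and Williamson \cite{RW22}, these are given by antispherical $p$-Kazhdan--Lusztig polynomials for every $p$. Theorem \ref{repeated} removes the assumption that the summands are distinct. We do not treat summands of dimension zero, or objects that are not semisimple.

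The proof is an induction on $n$. The Frobenius functor sends $X$ to a tuple of objects of $Ver_{p^{n-1}}$. On one extremal block of $\Rep GL(X)$, tensoring with these objects turns out to be a composite of $p$ translation functors. We show that the symmetric braiding of the twists also comes from a natural transformation of translation functors. This transports the tilting modules of the smaller groups to $GL_N$.

Several ideas are borrowed. The extremal block is modeled on the Steinberg component of Andersen and Jantzen \cite{Jan03}. The symmetric group action on composites of translation functors is a relative of the imaginary Schur--Weyl duality of Kleshchev and Muth \cite{KM17}. The description of projective objects by an ideal of tilting modules goes back to \cite{BEO23,Cou21}, and appears for reductive and quantum groups in \cite{New26,CEO25}. For reductive groups, Sobaje \cite{Sob20} showed that tilting characters determine simple characters. We do not use the highest weight classification of \cite{V24}.

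The paper is arranged as follows:
\begin{itemize}
\item In Section \ref{s_not} we fix notation and construct $\Phi$.
\item In Section \ref{s_K} we study the extremal block of $GL_N$ on the level of characters.
\item Section \ref{s_fr} is about the Frobenius twists of $X$, and in Section \ref{s_lift} we lift them to tilting modules.
\item In Sections \ref{s_proj} and \ref{s_char} we prove Theorem \ref{main}.
\item In Section \ref{s_rep} we allow repeated summands.
\end{itemize}

\section{Notations and preliminaries}\label{s_not}

\subsection{Notations and assumptions}
\begin{itemize}
\item The field $\ck$ is algebraically closed of characteristic $p>2$.
\item For an affine group scheme $H$ in $Ver_{p^n}$ equipped with a homomorphism $\varepsilon$ from the fundamental group, $\Rep H$ means $\Rep(H,\varepsilon)$. We have $\Rep(H\times H')=\Rep H\boxtimes\Rep H'$, and every object of $\Rep GL(X)$ is a subquotient of a direct sum of objects $X^{\otimes a}\otimes(X^*)^{\otimes b}$ \cite{Del90,CEO24}.
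\item $K(-)$ is the complexified Grothendieck group, and $K(\Proj H)$ is its split version for projective $H$-modules.
\item $V$ is the natural representation of $GL_N$, and $s_\nu$ is the Weyl character of highest weight $\nu$. The symbol $[U:T]$ is the multiplicity of $T$ as a direct summand of a tilting module $U$.
\item A \textbf{mixed tensor} is a tensor product of copies of $V$ and $V^*$. We write $\cT$ for the category of summands of direct sums of mixed tensors. Morphisms between mixed tensors are spanned by composites of permutations, evaluations and coevaluations \cite{DP76}.
\item For a tuple of objects, and the corresponding product of groups, all constructions are applied factor by factor. Zero objects are omitted.
\end{itemize}

\subsection{Higher Verlinde categories}
Let $\Sigma_j$ be the defining symmetric monoidal functor from tilting $SL_2$-modules to $Ver_{p^j}$. Put $V_j=\Sigma_j(\ck^2)$ and $q_j=e^{\pi\sqrt{-1}/p^j}$. We need two facts.

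\begin{enumerate}
\item[(V1)] We have $\FP\Sigma_j(T)=\ch T(q_j)$. The simple objects of nonzero dimension in $Ver_{p^n}$ are
$$L(d_1,\dots,d_n)=\bigotimes_{j=1}^n\Sigma_j(\Sym^{d_j-1}\ck^2),\qquad 1\le d_j\le p-1,$$
and they are pairwise nonisomorphic \cite{BEO23}.
\item[(V2)] The functor $\Sigma_j$ extends to a symmetric monoidal functor on a category containing all $SL_2$-modules with weights at most $p^{j-1}$. The extension is exact on these modules. For $r<j$ it sends the $r$-th Frobenius twist of $\ck^2$ to $V_{j-r}$. See \cite[Section 3, Proposition 4.8, Theorem 5.8]{New26}.
\end{enumerate}

For $L=L(d_1,\dots,d_n)$, call $d_1$ the \textbf{type} of $L$, and put
$$N(L)=\prod_jd_j,\qquad L'=L(d_2,\dots,d_n)\in Ver_{p^{n-1}}.$$
When $n=1$ this means $L'=\on$. Let $t_L$ be the list of the numbers $\prod_jq_j^{w_j}$ with $w_j\in\{d_j-1,d_j-3,\dots,1-d_j\}$.

\subsection{The functor $\Phi$}
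Fix a non-negligible object $X=X_1\oplus\dots\oplus X_k$ with $X_i$ simple. Put $G=GL(X)$ and $N=N(X)=\sum_iN(X_i)$. For $1\le d\le p-1$ define
$$X'_d=\bigoplus_{X_i\text{ of type }d}X_i',\qquad m_d=N(X'_d),\qquad X^0=\bigoplus_dL(d)^{\oplus m_d}\in Ver_p .$$
Then $N(X^0)=N$. Let $X'$ be the tuple $(X'_d)_d$, and put
$$G'=\prod_dGL(X'_d),\qquad \bG'=\prod_dGL_{m_d}.$$

A $G$-module $M$ is graded by the scalars of the groups $GL(X_i)$. For $y\in\mathbb R_{>0}^k$ put
$$\dim_yM=\sum_{\alpha\in\Z^k}\FP(M_\alpha)\,y^\alpha,\qquad t_X(y)=(y_1t_{X_1},\dots,y_kt_{X_k}).$$
We write $t_X$ for $t_X(1,\dots,1)$.

\begin{lemma}\label{l_phi}
There is a symmetric monoidal functor $\Phi:\cT\to\Rep G$ with $\Phi(V)=X$. It satisfies $\dim_y\Phi(T)=\ch T(t_X(y))$. If $\Phi^0$ is the same functor for $X^0$, then every morphism killed by $\Phi^0$ is killed by $\Phi$.
\end{lemma}

\begin{proof}
By (V1), $X$ is the image under $\Sigma_1\otimes\dots\otimes\Sigma_n$ of an $N$-dimensional tilting module for $SL_2^n$. Restrict from $GL_N$ to $SL_2^n$ and apply this functor. Permutations, evaluations and coevaluations go to $G$-equivariant maps, so we obtain $\Phi$. The dimension formula follows from (V1). Applying only $\Sigma_1$, and forgetting the other copies of $SL_2$, gives the underlying functor of $\Phi^0$. This proves the last claim.
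\end{proof}

We write $\Phi'$ for the functor attached to $X'$. It is defined on the category $\cT$ for $\bG'$.

Let $\ell_1,\dots,\ell_m$ be a list in which each $d$ occurs $m_d$ times. We regard $z\in(\C^\times)^m$ as a diagonal element of $\bG'(\C)$ and put $u_s=(-1)^{\ell_s-1}z_s$. Call $z$ \textbf{generic} if the $u_s$ are distinct. Let $\Omega_z\subset(\C^\times)^N$ be the set of lists which, for each $s$, contain $\ell_s$ distinct $p$-th roots of $u_s$. Since $q_j^p=q_{j-1}$ and $q_1^p=-1$, we have
\begin{equation}\label{e_t}
t_X(y)\in\Omega_z\quad\text{for }z=t_{X'}(y^p).
\end{equation}

\begin{definition}
Define $\Omega(X)$ recursively by
$$\Omega(\on)=\C^\times,\qquad\Omega(L)=\bigcup_{z\in\Omega(L')}\Omega_z\ \ (L\text{ simple}),\qquad\Omega(X)=\prod_i\Omega(X_i).$$
\end{definition}

By induction, $\Omega(L)$ is a finite union of $\C^\times$-orbits, and each of its points has distinct coordinates. It follows that the generic points are dense in $\Omega(X')$, and that $t_{X'}(y^p)$ is generic when the $y_i$ are distinct.

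\section{The extremal block}\label{s_K}

\subsection{Translation functors}
As in \cite{U25}, we split $V\otimes-$ and $V^*\otimes-$ into the generalized eigenspaces $F_i$ and $E_i$ of the tensor Casimir, $i\in\mathbb F_p$. We do the same for $X\otimes-$ and $X^*\otimes-$ on $\Rep G$. These are categorical actions in the sense of \cite{CR08}, see \cite{BSW20}, and $\Phi$ commutes with them.

Identify $R=K(\Rep GL_N)$ with $\Lambda^N\C[x^{\pm1}]$ by
$$s_\nu\mapsto x^{\beta_1}\wedge\dots\wedge x^{\beta_N},\qquad\beta_j=\nu_j+N-j.$$
After a shift of labels, $F_i$ replaces an exponent $b\equiv i$ by $b+1$, and $E_i$ does the reverse. These operators generate the loop algebra $\fL=\mathfrak{sl}_p\otimes\C[x^{\pm p}]$.

The \textbf{weight} of $s_\nu$ is $(a_1,\dots,a_p)$, where $a_c$ is the number of $\beta_j\equiv-c \pmod p$. It is determined by the eigenvalues of the central elements obtained as traces of powers of the Casimir. These elements commute with $\Phi$. Thus every indecomposable tilting module has a weight, every simple $G$-module has a weight, and $\Phi$ preserves weights.

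For $z\in(\C^\times)^m$ consider the natural projection
$$\ev_z:R\to\Lambda_z:=\bigotimes_{s=1}^m\Lambda^{\ell_s}\big(\C[x^{\pm1}]/(x^p-u_s)\big).$$
It commutes with $\fL$ and with multiplication by symmetric Laurent polynomials. For generic $z$, the module $\Lambda_z$ is a tensor product of evaluation modules at distinct points, so it is irreducible. Moreover, in that case $\ev_z(f)=0$ if and only if $f$ vanishes on $\Omega_z$.

The highest weight of $\Lambda_z$ is
$$\lambda=(a_1,\dots,a_p),\qquad a_c=\sum_{d\ge c}m_d,\qquad a_p=0,$$
and its weight space is a line. Let $\kappa$ be the $p$-core with exponents $p-c+pr$, where $1\le c<p$ and $0\le r<a_c$. Put $T_\kappa=T(\kappa)$. It has weight $\lambda$ and character $s_\kappa$.

\subsection{The class of a module of weight $\lambda$}
The weight space $R_\lambda$ is $\bigotimes_c\Lambda^{a_c}\big(x^{p-c}\,\C[x^{\pm p}]\big)$. Dividing by Vandermonde determinants, we identify it with the ring of Laurent polynomials which are symmetric in each of $p-1$ sets of variables $\xi_c$, where $|\xi_c|=a_c$. We normalize this so that $s_\kappa$ becomes $1$. Substituting $\xi_c=\{u_s\mid\ell_s\ge c\}$ gives a surjection
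$$\cl:R_\lambda\to R':=K(\Rep\bG').$$
We extend $\cl$ by zero to the other weight spaces. On a Weyl character, $\cl$ is up to sign a product of Schur functions of the $p$-quotient.

Expanding the wedge product shows that
$$\ev_z(f)=\cl(f)(z)\,\ev_z(s_\kappa)\qquad(f\in R_\lambda).$$
Here $\ev_z(s_\kappa)$ is a highest weight vector times the product of the Vandermonde determinants of the sets $\xi_c$. So for generic $z$, $t\in\Omega_z$, $f\in R_\lambda$ and $g\in R$, we get
\begin{equation}\label{e_cl}
s_\kappa(t)\ne0,\qquad f(t)=\cl(f)(z)\,s_\kappa(t),\qquad\cl(gf)=\cl(gs_\kappa)\cl(f).
\end{equation}
In particular, $St:=\Phi(T_\kappa)$ is nonzero.

Call a tilting module $T$ \textbf{null} if $\ch T(t_{X^0}(y))=0$ for all $y$. Tilting modules remain tilting on restriction to a Levi subgroup, and on restriction from $GL_d$ to a principal $SL_2$ when $d\le p$. By (V1), this polynomial in $y$ therefore has nonnegative coefficients. So null modules form a tensor ideal closed under summands.

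If the weight of $T$ does not occur in $\Lambda_z$, then $T$ is null. If $T$ has weight $\lambda$, then it is null exactly when $\cl(T)=0$. In both cases $\Phi(T)=0$ whenever $T\in\cT$, by \eqref{e_t} and Lemma \ref{l_phi}.

\begin{lemma}\label{l_basis}
The classes $\cl(T)$ of the non-null indecomposable tilting modules $T$ of weight $\lambda$ form a basis of $R'$.
\end{lemma}

\begin{proof}
Tilting characters form a basis of $R_\lambda$. It suffices to show that the kernel $J$ of $\cl:R_\lambda\to R'$ lies in the span of null modules.

Put $P_c(w)=\prod_{\xi\in\xi_c}(w-\xi)$. The substitution defining $\cl$ imposes exactly the conditions $P_{c+1}\mid P_c$. So $J$ is the ideal generated by the coefficients of the remainders of $P_c$ modulo $P_{c+1}$.

Suppose $a_{c+1}>0$, and let $b$ be obtained from $\lambda$ by raising $a_c$ by one and lowering $a_{c+1}$ by one. It is not a weight of $\Lambda_z$, so $\fL\cdot R_b$ lies in the span of null modules. Consider the root vectors of $\fL$ which move an exponent from the class $-c$ to the class $-c-1$. They send $g\in R_b$ to
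$$\pm\sum_{\xi\in\xi_{c+1}}\xi^r\,g(\xi_c\cup\xi;\ \xi_{c+1}\setminus\xi)\,\frac{P_c(\xi)}{P'_{c+1}(\xi)},\qquad r\in\Z .$$
The products $\xi^rg$ span all Laurent polynomials that are symmetric in $\xi_c$ and in $\xi_{c+1}\setminus\xi$. Hence $\fL\cdot R_b$ contains
$$h\sum_{\xi\in\xi_{c+1}}\xi^rP_c(\xi)/P'_{c+1}(\xi)$$
for all $h\in R_\lambda$ and $r\in\Z$. By Lagrange interpolation, these elements span $J$ as $c$ varies.
\end{proof}

\begin{lemma}\label{l_mixed}
The ideal $\langle T_\kappa\rangle$ is contained in $\cT$.
\end{lemma}

\begin{proof}
Let $T(\mu)\in\langle T_\kappa\rangle$. We first show that $\mu$ does not have $p$ equal entries. Suppose it does. Evaluate characters at points whose coordinates in those $p$ positions are $yq_1^{p-1},yq_1^{p-3},\dots,yq_1^{1-p}$, with $y$ and the other coordinates variable. As above, tilting modules give Laurent polynomials with nonnegative coefficients. The highest weight space of $T(\mu)$ gives a positive coefficient.

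On the other hand, these $p$ coordinates form a coset of the $p$-th roots of unity, and no exponent of $\kappa$ is divisible by $p$. So the determinant defining $s_\kappa$ has $p$ rows with zero sum. Thus the polynomial vanishes for $T_\kappa$, and hence for all of $\langle T_\kappa\rangle$. This is a contradiction.

For large $j$, the module $T(\mu)\otimes\det^j$ now has a $p$-regular partition as its highest weight. It is therefore a summand of a tensor power of $V$ \cite{Mat00}. The same holds for $T_\kappa\otimes\det^j$. Finally, every module $T\in\langle T_\kappa\rangle$ is a summand of
$$T_\kappa\otimes T_\kappa^*\otimes T\simeq T_\kappa\otimes(T_\kappa\otimes{\det}^j)^*\otimes(T\otimes{\det}^j).\qedhere$$
\end{proof}

\section{Frobenius twists}\label{s_fr}

Let $Y$ be an object of a symmetric tensor category, and let $M$ be an indecomposable $\ck S_D$-module. The multiplicity functor $\Hom(M,-)/\mathrm{rad}(M,-)$ is a cokernel of a map of representable functors. Applying it to $Y^{\otimes D}$ gives a $GL(Y)$-module $\Fr_M(Y)$, which is a subquotient of a sum of copies of $Y^{\otimes D}$.

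For $D=p$ and $M$ not projective, these are the components of the Frobenius functor $\Fr(Y)=\bigoplus_M\Fr_M(Y)\boxtimes M$. This functor is additive and symmetric monoidal, where $M$ is viewed in the semisimplification of $\Rep S_p$ \cite{EO21,CEO23}. The Lie algebra $\gl(Y)$ acts on $Y^{\otimes p}$ by transfers from $S_{p-1}$, so it acts trivially on $\Fr(Y)$. We call a module \textbf{twisted} if the Lie algebra acts on it trivially.

By (V2), $\Fr(V_j)=V_{j-1}\boxtimes\ck$ for $j\ge2$. For $L(d)\in Ver_p$ we use Schur--Weyl duality. The object $L(d)^{\otimes p}$ is a sum of simple $S_p$-modules indexed by the partitions of $p$ in the fundamental alcove of $GL_d$. Only the hook $(p-d+1,1^{d-1})$ gives a module $M_d$ that is not projective. Its multiplicity object is $\Lambda^dL(d)\otimes\Sym^{p-d}L(d)$, which is invertible. The modules $M_d$ are pairwise nonisomorphic.

By monoidality, the underlying object of $\Fr_{M_d}(X)$ is $X'_d$, up to tensoring with the odd line. We obtain a homomorphism
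$$f:G\to G'$$
which kills the Lie algebra, and for which $\dim_yf^*M=\dim_{y^p}M$. We include the parity change in the notation $f^*$. Thus $f^*:\Rep G'\to\Rep G$ is monoidal, and $f^*X'_d=\Fr_{M_d}(X)$.

Iterating gives homomorphisms
$$f_r:G\to G^{(r)}=\prod_wGL(X_w).$$
Here $w=(d_1,\dots,d_r)$, and $X_w$ is the sum of the objects $L(d_{r+1},\dots,d_n)$ over the summands $L(d_1,\dots,d_n)$ of $X$ that begin with $w$. Let $H_r$ be the image of $f_r$.

\begin{lemma}\label{l_lie}
The $G$-modules $f_r^*X_w$ are simple, and $H_r$ has the same Lie algebra as $G^{(r)}$.
\end{lemma}

\begin{proof}
Let $\varphi_r(Z)$ be the image of the natural map from the divided power $\Gamma^{p^r}Z$ to $\Sym^{p^r}Z$. This functor is additive, and $\varphi_1=\Fr_\ck$. Let $Z$ be a sum of objects $L(1,\dots,1,d_{r+1},\dots,d_n)$. We claim that $\varphi_r(Z)=\varphi_1^{\circ r}(Z)$.

The natural map factors through $\Gamma^p(\varphi_{r-1}Z)\to\Sym^p(\varphi_{r-1}Z)$. By induction on $r$, the left side is therefore a subquotient of the right side. For $Z=V_j$ with $j>r$, both sides are $V_{j-r}$, by (V2). Next, $\varphi_r(Z_1)\otimes\varphi_r(Z_2)$ is a subquotient of $\varphi_r(Z_1\otimes Z_2)$. Since $\Fr$ is monoidal, equality holds for tensor products of such $V_j$. By additivity it holds for their summands, which proves the claim.

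The summands of $X$ that begin with $w$ add up to $L(w)\otimes Z$, with $Z$ as above. The monoid $\underline{\End}(Z)=Z\otimes Z^*$ acts on $X_w$ through $\varphi_1^{\circ r}(Z)=\varphi_r(Z)$. The composite
$$\Gamma^{p^r}Z\otimes\Gamma^{p^r}Z^*\to\Gamma^{p^r}(Z\otimes Z^*)\to\varphi_r(Z)\otimes\varphi_r(Z)^*$$
is surjective, and it acts by zero on the other $X_{w'}$. Hence $\Gamma^{p^r}(X\otimes X^*)$ maps onto $\prod_w\underline{\End}(X_w)$. This proves simplicity.

The map $f_r$ extends to an additive homogeneous polynomial map $\underline{\End}(X)\to\prod_w\underline{\End}(X_w)$. We have just shown that pullback along it is injective on linear functions. So the induced map of local rings at $0$ has kernel in the square of the maximal ideal. By additivity the same holds at the identity, which gives the statement about Lie algebras.
\end{proof}

\section{Lifting the twists to tilting modules}\label{s_lift}

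\subsection{Casimir transformations}
Let $U,U'$ be mixed tensors. A morphism $U\to U'\otimes\gl(V)^{\otimes j}$, followed by the action of $\gl(V)$, defines a map $U\otimes M\to U'\otimes M$ that is natural in $M$. Applying $\Phi$ to the morphism, we get such a map for $G$-modules $M$ as well.

Starting from these maps, take linear combinations, horizontal and vertical compositions, and projections to generalized eigenspaces. We call the resulting natural transformations between words in the $E_i,F_i$ \textbf{Casimir transformations}. They commute with $\Phi$, and with tensoring by twisted modules. They include the units and counits of the adjunctions between $E_i$ and $F_i$.

\begin{lemma}\label{l_st}
\begin{enumerate}
\item For words $\bF,\bF'$, every morphism $\bF T_\kappa\to\bF'T_\kappa$ is the value of a Casimir transformation.
\item Let $H\subset G$ be a subgroup with Lie algebra $\gl(X)$. The functor $St\otimes-$ is fully faithful on twisted $H$-modules. If $M$ is twisted, every submodule of $St\otimes M$ has the form $St\otimes M_0$.
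\end{enumerate}
\end{lemma}

\begin{proof}
We show that the action map $\bigoplus_{j\le D}\gl(V)^{\otimes j}\to\underline{\End}(T_\kappa)$ has an equivariant section, where $D=|\kappa|$.

Since $\kappa$ is a core, $V^{\otimes D}$ has a block $T_\kappa\otimes D^\kappa$, in which $D^\kappa$ is a simple projective $S_D$-module. Choose $e\in\End(D^\kappa)$ with $\sum_{\sigma\in S_D}\sigma e\sigma^{-1}=1$. Send $A\in\underline{\End}(T_\kappa)$ to $A\otimes e\in\gl(V)^{\otimes D}$. The symmetrization of this element acts on the block as $A\otimes1$.

Let $P(A_1,\dots,A_j)$ be the sum of all ways to let $A_1,\dots,A_j\in\gl(V)$ act on distinct tensor factors. Then
$$A_0\cdot P(A_1,\dots,A_j)=P(A_0,\dots,A_j)+\sum_iP(A_1,\dots,A_0A_i,\dots,A_j).$$
By induction, symmetrization is the action of an element of $\bigoplus_j\gl(V)^{\otimes j}$ that depends equivariantly on the $A_i$. This gives the section.

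A morphism $U\otimes T_\kappa\to U'\otimes T_\kappa$ is the same as a morphism $U\to U'\otimes\underline{\End}(T_\kappa)$. Composing with the section proves (1). Applying $\Phi$ to the section shows that the enveloping algebra of $\gl(X)$ maps onto $\underline{\End}(St)$. This proves (2).
\end{proof}

Since $p>2$, the same argument shows that the enveloping algebra of $\gl(Y)$ maps onto $\underline{\End}(\Sym^2Y)\times\underline{\End}(\Lambda^2Y)$, for any $Y$. Together with Lemma \ref{l_lie}, this gives:
\begin{equation}\label{e_flip}
\End_G(f^*X'_d\otimes f^*X'_d)\text{ is spanned by the identity and the flip.}
\end{equation}

\subsection{The lifting theorem}

\begin{theorem}\label{t_lift}
Let $T'$ be an indecomposable object of the category $\cT$ for $\bG'$. There is a unique indecomposable tilting $GL_N$-module $T[T']$ with $\cl(T[T'])=\ch T'$. It lies in $\langle T_\kappa\rangle$, and
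$$\Phi(T[T'])\simeq St\otimes f^*\Phi'(T').$$
\end{theorem}

\begin{proof}
Uniqueness follows from Lemma \ref{l_basis}. That lemma also implies:
\begin{itemize}
\item[$(*)$] Two tilting modules of weight $\lambda$ with the same class $\cl$ are isomorphic up to null summands.
\end{itemize}
We work with $X$ and $X^0$ at the same time. For $X^0$, the objects $X'_d$ are vector spaces $W_d$ of dimension $m_d$, the group $G'$ is $\bG'$, and $f$ is surjective.

\emph{Step 1. The functors $\Theta_d$.}
Let $\bF$ be a word of length $p$ in the $F_i$ that preserves weights. Then each letter occurs once. Apply $\bF$ to the highest weight vector of $\Lambda_z$. Each tensor factor must return to its highest weight, so all the letters act on a single factor. The last letter determines the size $\ell_s$ of that factor. Moving an exponent once around the circle, past $\ell_s-1$ others, multiplies the vector by $(-1)^{\ell_s-1}u_s=z_s$. Hence $\cl(\bF T_\kappa)$ is either zero or $\sum_{\ell_s=d}z_s$ for a single $d$.

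The module $St\otimes f^*X'_d$ is simple, by Lemmas \ref{l_lie} and \ref{l_st}. It has weight $\lambda$ and is a subquotient of $X^{\otimes p}\otimes St$. So it is a composition factor of $\bF St$ for such a word $\bF$. Comparing $\Z^k$-gradings shows that $\cl(\bF T_\kappa)=\sum_{\ell_s=d}z_s$. Then \eqref{e_cl} shows that both modules have the same $\dim_y$, so they are isomorphic.

By $(*)$, any word with this class has the same property. We may therefore fix one word $\Theta_d$ for both $X$ and $X^0$:
$$\Theta_dSt\simeq St\otimes f^*X'_d .$$
Let $\Theta_d^*$ be the biadjoint word. Its class is $\sum_{\ell_s=d}z_s^{-1}$. Adjunction gives a nonzero map from $\Theta_d^*St$ to the simple module $St\otimes f^*(X'_d)^*$. Comparing $\dim_y$ again, it is an isomorphism.

\emph{Step 2. A monoidal functor.}
Translation functors commute with tensoring by twisted modules. So for a word $\bF$ in the $\Theta_d,\Theta_d^*$, and for twisted $M$, we have
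$$\bF(St\otimes M)\simeq St\otimes\Xi(\bF)\otimes M,$$
where $\Xi(\bF)$ is the corresponding tensor product of the $f^*X'_d$ and their duals. By Lemma \ref{l_st}(2), a Casimir transformation $\eta$ acts as $1\otimes\Xi(\eta)\otimes1$. Thus $\Xi$ is a monoidal functor. Let $\Xi^0$ be the same functor for $X^0$. By Lemma \ref{l_phi}, $\Xi^0(\eta)=0$ implies $\Xi(\eta)=0$.

\emph{Step 3. The flip.}
We find a Casimir endomorphism $s$ of $\Theta_d\Theta_d$ for which $\Xi^0(s)$ is the flip of $W_d\otimes W_d$. If $m_d=1$, take $s=1$.

Let $m_d\ge2$. The modules $\Theta_d^*\Theta_dT_\kappa$ and $\Theta_d\Theta_d^*T_\kappa$ have the same class. By $(*)$ there is a morphism between them that $\Phi^0$ sends to an isomorphism. By Lemma \ref{l_st}(1), it is the value of a Casimir transformation
$$v:\Theta_d^*\Theta_d\to\Theta_d\Theta_d^*.$$
Use the adjunction to turn $v$ into an endomorphism $s_0$ of $\Theta_d\Theta_d$. If $\Xi^0(s_0)$ were a scalar, then $\Xi^0(v):W_d^*\otimes W_d\to W_d\otimes W_d^*$ would factor through $\on$. But $\Xi^0(v)$ is invertible. So $\Xi^0(s_0)$ is not a scalar, and by \eqref{e_flip} a linear combination $s$ of $1$ and $s_0$ is sent to the flip.

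We claim that $\Xi(s)$ is the flip of $X'_d\otimes X'_d$. It is an involution by Step 2, so by \eqref{e_flip} it is $\pm1$ or $\pm$ the flip. Lift the two eigenprojections of $\Xi^0(s)$ to idempotents on $\Theta_d\Theta_dT_\kappa$. Their images have classes $\ch\Sym^2W_d$ and $\ch\Lambda^2W_d$. By \eqref{e_cl}, the eigenspaces of $\Xi(s)$ have the graded dimensions of $f^*\Sym^2X'_d$ and $f^*\Lambda^2X'_d$, respectively.

These two graded dimensions are different. Indeed, for a simple summand $L$ of $X'_d$, the sum of the squares of the entries of $t_L$ is congruent to $N(L)\not\equiv0$ modulo a prime above $p$. The claim follows.

\emph{Step 4. Conclusion.}
Fix $d$. The image of $\Xi^0$ contains the flip, and dualities between $W_d$ and $W_d^*$ on both sides. So it contains all morphisms between mixed tensors in $W_d$. By Step 2, $\Xi$ factors through a monoidal functor on these mixed tensors. That functor sends $W_d$ to $f^*X'_d$ and the flip to the flip. Monoidal functors preserve duality, so it is isomorphic to $f^*\Phi'$.

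Now $T'$ is an external product of summands of mixed tensors in the $W_d$. Choose a word $\bF$, and a Casimir endomorphism $\eta$ of it, such that $\Xi^0(\eta)$ is a projection onto $T'$. Lift this projection to an idempotent of $\End(\bF T_\kappa)$, and let $U$ be its image. Then
$$\Phi^0(U)\simeq\Phi^0(T_\kappa)\otimes f^*T',\qquad\Phi(U)\simeq St\otimes f^*\Phi'(T').$$
The first module is indecomposable, so $U$ has exactly one non-null summand. Comparing graded dimensions shows that its class is $\ch T'$. This summand is $T[T']$.
\end{proof}

\section{Projective modules}\label{s_proj}

In this section and the next, the summands of $X$ are pairwise nonisomorphic. The same is then true of every $X_w$. After $n$ steps each nonzero $X_w$ is $\on$, so $G^{(n)}=\mathbb G_m^k$. Also $H_n=G^{(n)}$, since the scalars of the $GL(X_i)$ map onto this group.

\begin{definition}
For $n=0$, let $T_X$ be the trivial module of $\mathbb G_m^k$. For $n\ge1$, put $T_X=T[T_{X'}]$. We write $S=\Phi(T_X)$.
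\end{definition}

This makes sense because $\langle T_X\rangle\subset\cT$ at every stage, by Lemma \ref{l_mixed}.

\begin{lemma}\label{l_ideal}
Every non-null indecomposable $T\in\langle T_X\rangle$ of weight $\lambda$ is $T[T']$ for some $T'\in\langle T_{X'}\rangle$.
\end{lemma}

\begin{proof}
Let $T$ be a summand of $U\otimes T_X$. By \eqref{e_cl}, $\cl(U\otimes T_X)$ is a multiple of $\ch T_{X'}$ in the ring $R'$. So it is a linear combination of the classes $\cl(T[T'])$ with $T'\in\langle T_{X'}\rangle$. Now apply Lemma \ref{l_basis}.
\end{proof}

\begin{lemma}\label{l_key}
The $G$-module $S$ is simple. If $T\in\langle T_X\rangle$ is indecomposable and $T\not\simeq T_X$, then $S$ is not a composition factor of $\Phi(T)$.
\end{lemma}

\begin{proof}
We prove the corresponding statement for the tuple $(X_w)_{|w|=r}$, with all modules restricted to $H_r$. We use descending induction on $r$. The case $r=n$ is clear, and $r=0$ is the lemma.

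Write $G$, $X$, $H$, $H'$ for the data at stages $r$ and $r+1$. Then $f(H)=H'$, and $H$ has the same Lie algebra as $G$, by Lemma \ref{l_lie}. By Lemma \ref{l_st}(2), the functor $St\otimes f^*(-)$ sends distinct simple $H'$-modules to distinct simple $H$-modules. In particular, $S\simeq St\otimes f^*\Phi'(T_{X'})$ is simple.

If $T$ has weight different from $\lambda$, then $S$ does not occur in $\Phi(T)$, because weights are defined by the action of the Lie algebra. If $T$ has weight $\lambda$ and is null, then $\Phi(T)=0$. Otherwise $T=T[T']$ with $T'\in\langle T_{X'}\rangle$ and $T'\not\simeq T_{X'}$. In this case Theorem \ref{t_lift} and the induction hypothesis finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Lemma \ref{l_key}, for $T\in\langle T_X\rangle$ we have
\begin{equation}\label{e_split}
\Phi(T)\simeq S^{\oplus[T:T_X]}\oplus Q,
\end{equation}
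where $S$ is not a composition factor of $Q$. Every $G$-module $M$ is a quotient of $M\otimes S^*\otimes S$, and hence a subquotient of some such $\Phi(T)$. So the composition factors $S$ split off from every module. Thus $S$ is projective.

By \eqref{e_split}, the map $\Hom(T_X,T)\to\Hom(S,\Phi(T))$ is onto. Any $T_1\in\langle T_X\rangle$ is a summand of $U\otimes T_X$ with $U=T_1\otimes T_X^*\in\cT$. By adjunction, $\Phi$ is full on $\langle T_X\rangle$.

It follows that $\Phi$ sends an indecomposable object of $\langle T_X\rangle$ to zero or to an indecomposable projective module, and that the nonzero images are pairwise nonisomorphic. By Lemma \ref{l_phi}, the image of $T(\mu)$ is nonzero exactly when $\mu\in\fc$.

Finally, let $L$ be simple, and write it as a subquotient of $\Phi(U)$ with $U\in\cT$. The module $L\otimes S^*\otimes S$ is projective, hence injective, and it maps onto $L$. It is a subquotient of $\Phi(U\otimes T_X^*\otimes T_X)$, and therefore a summand. So the projective cover of $L$ is one of the $\Phi(T(\mu))$.
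\end{proof}

The coefficients in \eqref{formula} have a closed form. Let $\cl^{(n)}$ be the composite of the maps $\cl$ for all $n$ stages. It takes values in Laurent polynomials in $k$ variables. By Lemma \ref{l_ideal}, it sends an indecomposable $T\in\langle T_X\rangle$ to zero or to a monomial, and the monomial is $1$ only for $T_X$. Hence
$$[T(\mu)\otimes T(\nu)^*:T_X]=\text{the constant term of }\cl^{(n)}\big(\ch T(\mu)\cdot\ch T(\nu)^*\big).$$

\section{Characters}\label{s_char}

Let $\Gamma\simeq\Z^k$ be the group of invertible modules pulled back from $G^{(n)}=\mathbb G_m^k$. It acts freely on $\fc$, since it shifts the $\Z^k$-grading. After $n$ steps of the recursion defining $\Omega(X)$ we arrive at $(\C^\times)^k$. So we may also view elements of $\Gamma$ as functions on $\Omega(X)$.

\subsection{Characters of projective modules}

\begin{lemma}\label{l_gen}
The $\fL$-module $K(\Proj G)$ is generated by its $\lambda$-weight space.
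\end{lemma}

\begin{proof}
The dual of $K(\Proj G)$ is the space $\widehat K$ of possibly infinite linear combinations of simple modules. Its weights occur in $\Lambda_z$, so there are finitely many of them. We must show that a nonzero submodule $A\subset\widehat K$ has a vector of weight $\lambda$. The argument uses extremal vectors in the sense of \cite{Kas02}.

Choose a nonzero weight vector $v\in A$ whose weight $b$ has maximal norm. We may assume that $b$ is dominant. For each $i$, the vector $v$ is killed by whichever of $E_i$, $F_i$ increases the norm of its weight, and by both if both do.

We use the following facts from \cite{CR08}. If $E_i$ kills a linear combination of simple modules, then it kills each of them. The maximal divided power of $F_i$ sends distinct simple modules of a given weight that are killed by $E_i$ to distinct simple modules. The same holds with $E_i$ and $F_i$ exchanged.

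So each simple module $L$ occurring in $v$ is killed by the same operators as $v$, and this remains true along the orbit of the affine Weyl group. Therefore $[L]$ is killed by all root vectors of $\fL$ whose finite part is a positive root. Hence all weights of the submodule generated by $[L]$ are at most $b$.

But $St$ is a composition factor of a tensor product of $L$ with copies of $X$ and $X^*$. So some word in the $E_i,F_i$ sends $L$ to a nonzero module of weight $\lambda$. Thus $b=\lambda$.
\end{proof}

\begin{theorem}\label{t_indep}
The rule $\Phi(T)\mapsto\ch T|_{\Omega(X)}$, for $T\in\langle T_X\rangle$, defines an injective $\C[\Gamma]$-linear map $\ch$ from $K(\Proj G)$ to functions on $\Omega(X)$. The set $\fc/\Gamma$ is finite.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. By Lemma \ref{l_ideal} and Theorem \ref{t_lift}, the map $\cl$ embeds $K(\Proj G)_\lambda$ into $K(\Proj G')$. This embedding is compatible with $\Gamma$.

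The modules $T\in\langle T_X\rangle$ with $\Phi(T)=0$ span an $\fL$-submodule of $R$. By induction, $\cl$ of any element of this submodule vanishes on $\Omega(X')$. Let $z\in\Omega(X')$ be generic. The image of the submodule in the irreducible module $\Lambda_z$ misses the weight $\lambda$, so it is zero. By density, $\ch$ is well defined.

For $\gamma\in\Gamma$, the maps $P\mapsto\ev_z(P\otimes\gamma)$ and $P\mapsto\gamma(z)\ev_z(P)$ commute with $\fL$. They agree in weight $\lambda$, so they agree everywhere by Lemma \ref{l_gen}. Thus $\ch$ is $\C[\Gamma]$-linear, and its kernel is stable under $\fL$ and $\Gamma$.

Extend scalars from $\C[\Gamma]$ to an algebraic closure of its fraction field. By induction, $K(\Proj G)_\lambda$ becomes a space of functions on a finite set of generic points $z$. The loop Cartan subalgebra acts on it by multiplication. So it is spanned by eigenvectors, each having the same eigenvalues as the highest weight vector of some $\Lambda_z$.

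Such a vector generates a quotient of a local Weyl module. For distinct $u_s$, this Weyl module is $\Lambda_z$ itself \cite{CP01,CL06}. By Lemma \ref{l_gen}, $K(\Proj G)$ becomes a finite direct sum of modules $\Lambda_z$.

This shows that $\fc/\Gamma$ is finite, and that every nonzero submodule meets the weight $\lambda$. In weight $\lambda$ the map $\ch$ is injective, by \eqref{e_cl} and induction. So it is injective.
\end{proof}

\subsection{Characters of arbitrary modules}
By \eqref{e_cl} and induction, $\ch S$ is nonzero on a dense open subset of $\Omega(X)$. It is nowhere zero if $X$ is simple.

\begin{definition}
The \textbf{character} of a $G$-module $M$ is $\ch M=\ch(M\otimes S)/\ch S$.
\end{definition}

Since $\Phi$ is monoidal, $\ch$ is multiplicative on projective modules. Computing $\ch(M\otimes P\otimes S)$ in two ways gives
$$\ch(M\otimes P)=\ch M\cdot\ch P$$
for every projective $P$. It follows that $\ch$ is a ring homomorphism on $K(\Rep G)$, and that $\ch\Phi(U)=\ch U$ for $U\in\cT$.

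This homomorphism is injective. Indeed, suppose a virtual module $M$ has $\ch M=0$. By Theorem \ref{t_indep}, $M\otimes P^*$ vanishes in $K(\Proj G)$ for every projective $P$. So $\dim\Hom(P,M)=\dim\Hom(\on,M\otimes P^*)=0$ for all $P$, and $M=0$.

We record a uniqueness property.
\begin{itemize}
\item[$(**)$] Suppose a ring homomorphism $K(\Rep G)\to\C$ sends $\Phi(U)$ to $\ch U(t)$ for all $U\in\cT$, where $t\in\Omega(X)$ and $\ch S(t)\ne0$. Then it is $M\mapsto\ch M(t)$.
\end{itemize}
To see this, apply the homomorphism to $M\otimes S$. In particular, $\ch M(t_X(y))=\dim_yM$.

Let $\bT=\prod_iGL(X_i)$. The characters for the factors embed $K(\Rep\bT)$ into the ring of regular functions on $\Omega(X)$. By $(**)$, $\ch M$ is the class of $M|_{\bT}$. So $\ch M$ is a regular function, and it is the character in the sense of highest weight theory. We take the class of $M|_\bT$ as the definition of $\ch M$ when $X$ has repeated summands.

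\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Put $P_\mu=\Phi(T(\mu))$. The multiplicity of $L_\mu$ in $P_\nu\otimes S$ is
$$\dim\Hom(P_\mu,P_\nu\otimes S)=\dim\Hom(P_\mu\otimes P_\nu^*,S).$$
By \eqref{e_split}, this equals $[T(\mu)\otimes T(\nu)^*:T_X]$. Taking characters gives \eqref{formula}.

These multiplicities are invariant under the simultaneous action of $\Gamma$ on $\mu$ and $\nu$. So they form a square matrix over $\C[\Gamma]$ of size $|\fc/\Gamma|$. By Theorem \ref{t_indep}, the left sides of \eqref{formula} are linearly independent. Hence the determinant is nonzero.
\end{proof}

\section{Repeated summands}\label{s_rep}

Now let $X=X_1\oplus\dots\oplus X_k\in Ver_{p^n}$ be any non-negligible object. By \cite{CFNO26}, some alternating power $A^jX$ with $j\ge1$ is invertible. The inclusion $A^jX\subset X\otimes A^{j-1}X$ embeds the simple module $X^*\otimes A^jX$ into $A^{j-1}X$. So every simple $G$-module, after tensoring with a power of $A^jX$, is a composition factor of a tensor power of $X$. It is enough to treat these composition factors.

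Fix $D\ge0$. Choose distinct integers $j_1,\dots,j_k>n$ with $p^{j_i-1}>2D$, and put
$$X^\sharp=\bigoplus_iX_i\otimes V_{j_i}.$$
This object is non-negligible with distinct summands, so Theorem \ref{main} applies to it.

Let $t=(t_1,\dots,t_k)\in\Omega(X)$, and let $\omega_i$ be a primitive $2p^{j_i}$-th root of unity. The recursion defining $\Omega$ shows that the list
$$t\star\omega=(t_i\omega_i,\ t_i\omega_i^{-1})_{1\le i\le k}$$
lies in $\Omega(X^\sharp)$.

\begin{theorem}\label{repeated}
Let $L$ be a composition factor of $(X^\sharp)^{\otimes D}$. The part of $\ch L(t\star\omega)$ of multidegree $c=(c_1,\dots,c_k)$ in $t$ is given by a unique Laurent polynomial in $\omega$ whose exponents are bounded by $D$ in absolute value. Let $\chi_{L,c}(t)$ be its coefficient at $\prod_i\omega_i^{c_i}$, and put $\chi_L=\sum_c\chi_{L,c}$. Then the nonzero $\chi_L$ are the characters of the distinct composition factors of the $GL(X)$-module $X^{\otimes D}$.
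\end{theorem}

\begin{proof}
Coulembier's equivalence \cite{Cou24} has the following consequence for any object $Y$. As $M$ runs over the indecomposable $\ck S_D$-modules, the nonzero $\Fr_M(Y)$ are simple and pairwise nonisomorphic, and they are all the composition factors of the $GL(Y)$-module $Y^{\otimes D}$.

Consider $\widetilde X=\bigoplus_iX_i\boxtimes\ck^2$ as a module for $\bT\times GL_2^k$, with the $i$-th copy of $GL_2$ acting on the $i$-th summand. In multidegree $c$, the weight space of $\Fr_M(\widetilde X)$ of weight $((c_i,0))_i$ is the corresponding part of $\Fr_M(X)$.

The object $\Fr_M(\widetilde X)$ is built from kernels and cokernels of maps between sums of copies of $\widetilde X^{\otimes D}$. By (V2), the functors $\Sigma_{j_i}$ therefore carry it to $\Fr_M(X^\sharp)$, regarded as an object of $\Rep\bT\boxtimes Ver_{p^{j_1}}\boxtimes\dots\boxtimes Ver_{p^{j_k}}$.

Evaluation at $\omega_i$ is a Galois conjugate of $\FP$ on $K(Ver_{p^{j_i}})$. So by $(**)$ and density, $\ch\Fr_M(X^\sharp)(t\star\omega)$ is the character of $\Fr_M(\widetilde X)$ at $t$ and the diagonal matrices $(\omega_i,\omega_i^{-1})$. This is a Laurent polynomial of the stated kind. It is unique because $\omega_i$ takes more than $2D$ values.

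Hence $\chi_L=\ch\Fr_M(X)$ for $L=\Fr_M(X^\sharp)$. Finally, $\Fr_M(X)\ne0$ implies $\Fr_M(X^\sharp)\ne0$, so every composition factor of $X^{\otimes D}$ occurs.
\end{proof}

\begin{thebibliography}{CFNO26}

\bibitem[BEO23]{BEO23} D. Benson, P. Etingof, V. Ostrik, \emph{New incompressible symmetric tensor categories in positive characteristic}, Duke Math. J. 172 (2023).

\bibitem[BSW20]{BSW20} J. Brundan, A. Savage, B. Webster, \emph{Heisenberg and Kac--Moody categorification}, Selecta Math. 26 (2020).

\bibitem[CL06]{CL06} V. Chari, S. Loktev, \emph{Weyl, Demazure and fusion modules for the current algebra of $\mathfrak{sl}_{r+1}$}, Adv. Math. 207 (2006).

\bibitem[CP01]{CP01} V. Chari, A. Pressley, \emph{Weyl modules for classical and quantum affine algebras}, Represent. Theory 5 (2001).

\bibitem[CR08]{CR08} J. Chuang, R. Rouquier, \emph{Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. 167 (2008).

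\bibitem[Cou21]{Cou21} K. Coulembier, \emph{Monoidal abelian envelopes}, Compos. Math. 157 (2021).

\bibitem[Cou24]{Cou24} K. Coulembier, \emph{Inductive systems of the symmetric group, polynomial functors and tensor categories}, arXiv:2406.00892.

\bibitem[CEO23]{CEO23} K. Coulembier, P. Etingof, V. Ostrik, \emph{On Frobenius exact symmetric tensor categories}, Ann. of Math. 197 (2023).

\bibitem[CEO24]{CEO24} K. Coulembier, P. Etingof, V. Ostrik, \emph{Incompressible tensor categories}, Adv. Math. 457 (2024).

\bibitem[CEO25]{CEO25} K. Coulembier, P. Etingof, V. Ostrik, \emph{Tensor ideals of abelian type and quantum groups}, arXiv:2511.08859.

\bibitem[CF26]{CF26} K. Coulembier, J. Flake, \emph{The Benson--Etingof--Ostrik conjecture for finite tensor categories}, arXiv:2610.04096.

\bibitem[CFNO26]{CFNO26} K. Coulembier, J. Flake, J. Newton, V. Ostrik, \emph{Maximal nilpotence for higher Verlinde categories}, arXiv:2611.14810.

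\bibitem[DP76]{DP76} C. de Concini, C. Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. 21 (1976).

\bibitem[Del90]{Del90} P. Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift II, Birkh\"auser, 1990.

\bibitem[EO21]{EO21} P. Etingof, V. Ostrik, \emph{On the Frobenius functor for symmetric tensor categories in fusion categories}, J. Reine Angew. Math. 773 (2021).

\bibitem[Hu24]{Hu24} S. Hu, \emph{Representation theory of general linear supergroups in characteristic 2}, arXiv:2406.10201.

\bibitem[Jan03]{Jan03} J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, AMS, 2003.

\bibitem[Kan24]{Kan24} A. S. Kannan, \emph{The Steinberg tensor product theorem for general linear group schemes in the Verlinde category}, arXiv:2404.02786.

\bibitem[Kas02]{Kas02} M. Kashiwara, \emph{On level-zero representations of quantized affine algebras}, Duke Math. J. 112 (2002).

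\bibitem[KM17]{KM17} A. Kleshchev, R. Muth, \emph{Imaginary Schur--Weyl duality}, Mem. Amer. Math. Soc. 245 (2017).

\bibitem[Mat00]{Mat00} O. Mathieu, \emph{Tilting modules and their applications}, Adv. Stud. Pure Math. 26 (2000).

\bibitem[New26]{New26} J. Newton, \emph{Higher Verlinde categories of reductive groups}, arXiv:2601.11084.

\bibitem[OAI26]{OAI26} OpenAI, \emph{Fiber functors for finite symmetric tensor categories in positive characteristic}, preprint, 2026.

\bibitem[RW22]{RW22} S. Riche, G. Williamson, \emph{Smith--Treumann theory and the linkage principle}, Publ. Math. IH\'ES 136 (2022).

\bibitem[Sob20]{Sob20} P. Sobaje, \emph{On character formulas for simple and tilting modules}, Adv. Math. 369 (2020).

\bibitem[U25]{U25} A. Utiralova, \emph{The highest weight theory for representations of general linear groups in the Verlinde categories in positive characteristic}, arXiv:2501.15778.

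\bibitem[V24]{V24} S. Venkatesh, \emph{Representations of general linear groups in the Verlinde category}, arXiv:2203.03158.

\end{thebibliography}

\end{document}
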